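\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}{Problem}
\newcommand{\ff}{\mathcal F}
\newcommand{\aaa}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\dd}{\mathcal D}
\newcommand{\ee}{\mathcal E}
\newcommand{\mm}{\mathcal M}
\newcommand{\h}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\title{Stability in the Erd\H os matching problem down to the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
How large can a family of $k$-subsets of an $n$-set be if it has no $s+1$ pairwise disjoint members and cannot be pierced by $s$ points? Frankl and Kupavskii conjectured an answer that extends the Hilton--Milner theorem. For every $s\ge2$ and all large $k$, we prove their conjecture for all $n$, with at most one exception. We also prove the minimum degree version of the Erd\H os Matching Conjecture for all $k\ge3$ and $n\ge(s+1)k+C(s)$. Both results come from one principle: if the Erd\H os bound $\binom nk-\binom{n-s}k$ holds for some $n$, then it is stable from $n+1$ on. We combine this with the recent proof of the Erd\H os Matching Conjecture for large $n$.
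\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge(s+1)k$ and $\ff\subset\binom{[n]}k$. We write $\nu(\ff)$ for the largest number of pairwise disjoint members of $\ff$, and $\tau(\ff)$ for the least size of a set that meets all members. Let $m(n,k,s)$ be the largest size of such a family with $\nu(\ff)\le s$. The natural candidates are
$$\aaa_i:=\Big\{A\in\binom{[n]}k:|A\cap[i(s+1)-1]|\ge i\Big\},\qquad 1\le i\le k.$$
We call $\aaa:=\aaa_1$ the \emph{cover} and $\aaa_k$ the \emph{clique}. For an $s$-set $S$, the family of all $k$-sets that meet $S$ is denoted by $\aaa(S)$.

The Erd\H os Matching Conjecture \cite{E} (EMC) states that $m(n,k,s)=\max\{|\aaa|,|\aaa_k|\}$. Frankl \cite{F13} proved it for $n\ge(2s+1)k-s$, and Frankl and Kupavskii \cite{FK22} for $n\ge\frac53sk-\frac23s$ and large $s$. In 2026 it was proved for fixed $k$ and large $s$ by Chi, Sun and Wang \cite{CSW}, and for $s=2$ and large $k$ by Bence-Muk \cite{BM}. Iarovikova, Koshelev, Kupavskii, Noskov, Shubin, Sokolov, Terekhov and Tian reduced the open cases to a finite set.

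\begin{thm}[{\cite[Theorem 1]{I}}]\label{emc}
There is an absolute constant $n_0$ such that $m(n,k,s)=\max\{|\aaa|,|\aaa_k|\}$ whenever $n\ge\max\{n_0,(s+1)k\}$.
\end{thm}

Let $n_1=n_1(k,s)$ be the least $n\ge(s+1)k$ for which $|\aaa|\ge|\aaa_k|$. For fixed $s$ and large $k$ we have
\begin{equation}\label{n1}
n_1\le(s+1)k+s.
\end{equation}
Indeed, at $n=(s+1)k+s$ the densities of $\aaa$ and $\aaa_k$ tend to $1-(\frac s{s+1})^s\ge\frac12$ and $(\frac s{s+1})^{s+1}<\frac12$.

This paper deals with two well-known refinements of the EMC. The first asks for the largest family that lies in no cover. Put $G_0:=[s+1,s+k]$ and
$$\h:=\big(\aaa\cup\{G_0\}\big)\setminus\big\{A:A\cap[s]=\{s\},\ A\cap G_0=\emptyset\big\},\qquad|\h|=|\aaa|-\binom{n-s-k}{k-1}+1.$$
Frankl and Kupavskii \cite{FK19} conjectured that $\nu(\ff)\le s<\tau(\ff)$ implies $|\ff|\le\max\{|\h|,|\aaa_2|,\dots,|\aaa_k|\}$. The case $s=1$ is the Hilton--Milner theorem \cite{HM}. Bollob\'as, Daykin and Erd\H os \cite{BDE} obtained $|\ff|\le|\h|$ for $n>2k^3s$. For $k\ge3$ the same bound is proved in \cite{FK19} when
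\begin{equation}\label{fkrange}
n\ge\big(s+\max\{25,2s+2\}\big)k,
\end{equation}
and when $n\ge(2+o(1))sk$ with $s\to\infty$. Extending this range is one of the problems raised in \cite{FK22}. For large $k$ we settle every value of $n$ but one.

\begin{thm}\label{thmhm}
For every $s\ge2$ there is $k_0$ with the following property. Let $k\ge k_0$, $n\ge(s+1)k$, and let $\ff\subset\binom{[n]}k$ satisfy $\nu(\ff)\le s<\tau(\ff)$. Then
$$|\ff|\le|\aaa_k|\quad\text{if }n<n_1,\qquad\qquad|\ff|\le|\h|\quad\text{if }n>n_1.$$
\end{thm}

Both bounds are attained. The first is contained in Theorem~\ref{emc}, so the new part is the second.

The second refinement replaces size by minimum degree. Let $\delta_d(\ff)$ be the minimum, over all $d$-sets, of the number of members of $\ff$ containing that set. It is expected that $\nu(\ff)\le s$ implies $\delta_1(\ff)\le\delta_1(\aaa)$ whenever $n>(s+1)k$. Improving on \cite{BDE}, Huang and Zhao \cite{HZ} proved this for $n\ge3k^2(s+1)$, and they also settled $s=1$. Kupavskii \cite{K} treated $d$-degrees for $n\ge2k^2$ and $k$ large in terms of $s$ and $d$. We come within an additive term of $(s+1)k$.

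\begin{thm}\label{thmdeg}
For every $s\ge2$ there is $C$ with the following property. Let $d\ge1$, $k\ge Cd$ and $n\ge(s+1)k+Cd$. If $\ff\subset\binom{[n]}k$ and $\nu(\ff)\le s$, then
$$\delta_d(\ff)\le\binom{n-d}{k-d}-\binom{n-d-s}{k-d},$$
with equality only if $\ff=\aaa(S)$ for some $s$-set $S$.
\end{thm}

Bounded $k$ is covered by the results of \cite{FK19} and \cite{HZ} quoted above. Hence, for a given $s$, both problems remain open for only a bounded number of values of $n$ for each $k$.

\begin{cor}
For every $s\ge2$ there is $C'$ such that the following holds for all $k\ge3$ and $n\ge(s+1)k+C'$. If $\ff\subset\binom{[n]}k$ and $\nu(\ff)\le s$, then $\delta_1(\ff)\le\delta_1(\aaa)$. If moreover $\tau(\ff)>s$, then $|\ff|\le|\h|$.
\end{cor}

\subsection{From the exact bound to stability}
Throughout, $\sigma:=\binom{n-1}{k-1}$. Theorems~\ref{thmhm} and~\ref{thmdeg} are derived from the next statement, whose proof does not use Theorem~\ref{emc}.

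\begin{thm}\label{thmstab}
For every $s\ge2$ and $0<\eta\le\frac12$ there are $\eps>0$ and $k_0$ with the following property. Let $k\ge k_0$ and $(s+1)k\le n'<n$, and suppose that
\begin{equation}\label{base}
m(n',k,s)=\binom{n'}k-\binom{n'-s}k.
\end{equation}
If $\ff\subset\binom{[n]}k$ satisfies $\nu(\ff)\le s$ and
\begin{equation}\label{large}
|\ff|\ge|\aaa|-\eps\min\Big\{1,\frac{n-n'}k\Big\}\sigma,
\end{equation}
then $|\ff\setminus\aaa(S)|\le\eta|\aaa(S)\setminus\ff|$ for some $s$-set $S$. In particular, $|\aaa(S)\setminus\ff|\le2(|\aaa|-|\ff|)$.
\end{thm}

The idea of deducing stability from an exact theorem by an isoperimetric inequality is due to Ellis, Keller and Lifshitz \cite{EKL}. Starting from \cite{F13}, they obtained stability for the EMC when $k/n$ is below and bounded away from $1/(2s+1)$. Their argument needs $n-n'$ to be linear in $k$. In Theorem~\ref{thmstab} a single extra vertex is enough.

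We do not complete the proof of the EMC, and the triples with $n<n_0$ that were open remain open. Theorems~\ref{thmhm} and~\ref{thmdeg} rely on the statement of Theorem~\ref{emc}, which is taken from a recent preprint. With \cite{F13} in its place, the same proofs give $|\ff|\le|\h|$ for $n>(2s+1)k-s$, and Theorem~\ref{thmdeg} for $n\ge(2s+1)k+Cd$.

Section~\ref{prel} collects the tools and proves a lemma on shadows. Section~\ref{kneser} treats families that are already close to a cover. Theorem~\ref{thmstab} is proved in Section~\ref{secstab}, and Theorems~\ref{thmhm} and~\ref{thmdeg} in Section~\ref{secappl}.

\section{Preliminaries}\label{prel}
For $i<j$, the \emph{shift} $S_{ij}$ replaces $j$ by $i$ in each member of $\ff$ that contains $j$ but not $i$, unless the resulting set is already in $\ff$. We need the following standard facts (see \cite{F87}). A shift preserves size and does not increase $\nu$. Finitely many shifts turn any family into a \emph{shifted} one, that is, one fixed by all shifts. Finally,
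\begin{equation}\label{union}
\ff\subset\aaa_1\cup\dots\cup\aaa_k\qquad\text{if $\ff$ is shifted and }\nu(\ff)\le s.
\end{equation}
We call the complement of a shifted family \emph{right-shifted}. Such a family is closed under replacing an element by a larger one, so its vertex degrees are nondecreasing.

The \emph{shadow} $\partial\dd$ of a family $\dd$ of $k$-sets consists of the $(k-1)$-subsets of its members. We use Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{L}: if $|\dd|=\binom xk$ with real $x\ge k$, then $|\partial\dd|\ge\binom x{k-1}$.

Let $N\ge2k$ and equip $\binom{[N]}k$ with the uniform measure. Every real function on it has an orthogonal decomposition $f=f_0+\dots+f_k$ into the eigenspaces of the Johnson scheme (see \cite{GM}). Here $f_0=\E f$, and $f_0+f_1$ is the projection of $f$ onto the span of the indicators $1_{i\in A}$. On the $j$-th eigenspace the Laplacian of the Johnson graph has eigenvalue $j(N+1-j)$. On the same space the \emph{Kneser operator}
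$$Tf(G):=\E[f(A)\mid A\cap G=\emptyset]$$
has an eigenvalue of absolute value at most $(\frac k{N-k})^j$. In particular, for a uniformly random pair of disjoint $k$-sets $A,A'$,
\begin{equation}\label{cov}
|\Cov(f(A),g(A'))|\le\frac k{N-k}\sqrt{\Var f\cdot\Var g}.
\end{equation}

We also need hypercontractivity on $\binom{[N]}k$. It follows from the logarithmic Sobolev inequality of Lee and Yau \cite{LY} by \cite[Theorem 3.5]{DS}.

\begin{thm}[\cite{LY,DS}]\label{hyper}
For every $L\ge2$ there is $r\in(1,2)$ such that, for $2k\le N\le Lk$ and all $f$,
$$\sum_j(2/3)^{2j(N+1-j)/N}\|f_j\|_2^2\le\|f\|_r^2.$$
\end{thm}

Since $j(N+1-j)/N\le j$, this gives $\|Tf\|_2\le\|f\|_r$ whenever in addition $\frac k{N-k}\le\frac23$.

\subsection{Families with almost minimal shadow}
Let $\dd\subset\binom{[m]}k$ have density $a(\dd):=|\dd|/\binom mk$. A \emph{boundary pair} of $\dd$ is a pair $(B,v)$ with $B\in\partial\dd$, $v\in[m]\setminus B$ and $B\cup\{v\}\notin\dd$. The number of boundary pairs is
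$$b(\dd)=(m-k+1)|\partial\dd|-k|\dd|.$$
Put $u(\dd):=b(\dd)/\binom m{k-1}$. If $|\dd|=\binom xk$ and $|\partial\dd|=(1+\gamma)\binom x{k-1}$, then $\gamma\ge0$ and
\begin{equation}\label{uformula}
u(\dd)=a(\dd)\,\frac{m-k+1}{x-k+1}\,\big(m-x+\gamma(m-k+1)\big).
\end{equation}
Consider a sequence of families with $k\to\infty$ and $k/m\to p\in(0,\frac12)$. We have $a(\dd)=\prod_{i=0}^{k-1}(1-\frac{m-x}{m-i})$. So for finite $t\ge0$, the conditions $m-x\to t$ and $a(\dd)\to(1-p)^t$ are equivalent. By \eqref{uformula},
\begin{equation}\label{iso}
a(\dd)\to a\quad\Longrightarrow\quad\liminf u(\dd)\ge\psi(a):=\frac{a\ln a}{\ln(1-p)},
\end{equation}
where $\psi(0):=0$. The next lemma describes near-equality in the case that we need. Other stability versions of the Kruskal--Katona theorem were found by Keevash \cite{Kee} and by O'Donnell and Wimmer \cite{OW}.

\begin{lem}\label{lemkk}
Let $p\in(0,\frac12)$ and let $t\ge0$ be an integer with $pt\le1$. Consider a sequence of right-shifted families $\dd\subset\binom{[m]}k$ with
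$$k\to\infty,\qquad k/m\to p,\qquad a(\dd)\to a:=(1-p)^t,\qquad\limsup u(\dd)\le ta.$$
Then $\dd$ contains a $1-o(1)$ proportion of $\binom{[t+1,m]}k$.
\end{lem}

\begin{proof}
We use induction on $t$. The case $t=0$ is trivial, so let $t\ge1$. On the ground set $[2,m]$ define
$$\dd^0:=\{A\in\dd:1\notin A\},\qquad\dd^1:=\{A\setminus\{1\}:1\in A\in\dd\}.$$
The boundary pairs of $\dd$ include three disjoint collections: the boundary pairs of $\dd^0$, the pairs $(B\cup\{1\},v)$ where $(B,v)$ is a boundary pair of $\dd^1$, and the pairs $(B,1)$ with $B\in\partial\dd^0\setminus\dd^1$. By double counting, the density of $\partial\dd^0$ is at least that of $\dd^0$. Hence
$$b(\dd)\ge b(\dd^0)+b(\dd^1)+\big(a(\dd^0)-a(\dd^1)\big)\binom{m-1}{k-1}.$$
Vertex $1$ has at most the average degree, so $a(\dd^1)\le a(\dd)\le a(\dd^0)$.

It is enough to prove the conclusion along a subsequence of any given subsequence. So we may assume that $u(\dd)$, $u(\dd^i)$ and $a(\dd^i)$, which are all bounded, have limits $u$, $u_i$ and $a_i$. Then $a=(1-p)a_0+pa_1$ and
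$$\psi(a)=ta\ge u\ge(1-p)u_0+pu_1+(1-p)(a_0-a_1).$$
Put $\theta:=a_1/a_0\in[0,1]$, $z:=1-p+p\theta$ and $\Lambda:=-\ln(1-p)$. Using $u_1\ge\psi(a_1)$ and $a=za_0$, we get
\begin{equation}\label{twopoint}
0\ge(1-p)\big(u_0-\psi(a_0)\big)+\frac{a_0}\Lambda w(\theta),\qquad w(\theta):=z\ln z-p\theta\ln\theta+\Lambda(1-p)(1-\theta).
\end{equation}
We have $w(0)=w(1)=0$ and $w''(\theta)=p^2/z-p/\theta<0$, so $w>0$ on $(0,1)$. By \eqref{iso} and \eqref{twopoint}, it follows that $u_0=\psi(a_0)$ and $\theta\in\{0,1\}$.

If $\theta=0$, then $a_0=(1-p)^{t-1}$ and $u_0=(t-1)a_0$. The induction hypothesis applied to $\dd^0$ gives the conclusion.

It remains to exclude $\theta=1$, that is, $a_1=a$. Let $f$ be the indicator function of $\dd$, and put
$$c_i:=\Cov(f,1_{i\in A})=\Big(\deg_\dd(i)-\frac km|\dd|\Big)\Big/\binom mk.$$
The numbers $c_i$ are nondecreasing and sum to zero. Also $c_1=\frac km(a(\dd^1)-a(\dd))\to0$. For $i<m$, the difference $\deg_\dd(m)-\deg_\dd(i)$ counts the sets $B$ avoiding $i$ and $m$ with $B\cup\{m\}\in\dd$ and $B\cup\{i\}\notin\dd$. Each such $(B,i)$ is a boundary pair. Summing over $i$ gives $mc_m\le b(\dd)/\binom mk=O(1)$. Therefore $\max_i|c_i|\to0$ and $\sum_i|c_i|\le2mc_m=O(1)$, and so
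$$\|f_1\|_2^2=\frac{m(m-1)}{k(m-k)}\sum_ic_i^2\to0.$$

We now count the edges of the Johnson graph that leave $\dd$. Their number is
$$\binom mk\sum_jj(m+1-j)\|f_j\|_2^2\ge2(m-1)\binom mk\big(a(1-a)-o(1)\big).$$
An edge from $B\cup\{v'\}\in\dd$ to $B\cup\{v\}\notin\dd$ is determined by the boundary pair $(B,v)$ and the element $v'$. So the same number is at most $(m-k+1)b(\dd)=k\binom mku(\dd)$. In the limit, $2a(1-a)\le pu\le pta$. Thus
$$pt\ge2(1-a)\ge2(1-e^{-pt}),$$
which is false for $0<pt\le1$.
\end{proof}

\section{Kneser graphs and families close to a cover}\label{kneser}
In this section $s\ge2$, $k\ge4$ and $n\ge(s+1)k$, and $\ff\subset\binom{[n]}k$ satisfies $\nu(\ff)\le s$. It need not be shifted. Since $n-s-1\ge(s+1)(k-1)$, we have
\begin{equation}\label{compare}
\binom{n-s}k\ge\binom{n-s}{k-1}\ge2^{-s}\sigma.
\end{equation}
Given an $s$-set $S$, put $Y:=[n]\setminus S$ and $N:=n-s$. The \emph{missing} and the \emph{extra} sets are
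$$\mm:=\aaa(S)\setminus\ff,\qquad\ee:=\ff\setminus\aaa(S)\subset\binom Yk.$$
For $G\in\ee$ we have $|Y\setminus G|\ge s(k-1)$. Choose pairwise disjoint $(k-1)$-sets $B_i\subset Y\setminus G$, $i\in S$, uniformly at random. Let $X_{G,i}$ be the indicator of the event $B_i\cup\{i\}\in\mm$. The set $G$ and the sets $B_i\cup\{i\}$ cannot all lie in $\ff$, so
\begin{equation}\label{X}
X_G:=\sum_{i\in S}X_{G,i}\ge1.
\end{equation}

The first lemma says that extra sets cost much more than they bring. Related statements for shifted families appear in \cite[Lemma 7.1]{BM} for $s=2$, also with a spectral proof, and in \cite[Theorem 6]{I} for large $s$.

\begin{lem}\label{lemlocal}
{\rm(i)} For every $L$ there are $c,K>0$, depending only on $s$ and $L$, such that $n\le Lk$ implies $|\ee|\le K(|\mm|/\sigma)^c|\mm|$.

{\rm(ii)} For every $\eta>0$ there is $\delta=\delta(s,\eta)>0$ such that $|\mm|\le\delta\sigma$ implies $|\ee|\le\eta|\mm|$.
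\end{lem}

\begin{proof}
For $A\in\binom Yk$, let $f(A)$ be $\frac1k$ times the number of pairs $(i,B)$ with $i\in S$, $B\in\binom A{k-1}$ and $B\cup\{i\}\in\mm$. Then $0\le f\le s$. The mean $\mu:=\E f$ is at most $|\mm|/\binom N{k-1}$, and therefore
\begin{equation}\label{mu}
\mu\le2^s|\mm|/\sigma,\qquad\mu\binom Nk\le\frac{N-k+1}k|\mm|.
\end{equation}
By \eqref{X}, we have $Tf(G)=\E X_G\ge1$ for all $G\in\ee$. Note that $\lambda:=\frac k{N-k}\le\frac k{2k-2}\le\frac23$.

(i) With $r$ from Theorem~\ref{hyper},
$$|\ee|\Big/\binom Nk\le\|Tf\|_2^2\le\|f\|_r^2\le s^2\mu^{2/r}.$$
By \eqref{mu}, this gives $|\ee|\le s^2L(2^s|\mm|/\sigma)^{2/r-1}|\mm|$.

(ii) We take $\delta\le2^{-s-1}$, so that $\mu\le\frac12$. Chebyshev's inequality gives
$$|\ee|\Big/\binom Nk\le4\Var(Tf)\le4\lambda^2s\mu.$$
By \eqref{mu}, we get $|\ee|\le8s\lambda|\mm|$. Choose $L$ so that $8s\lambda\le\eta$ whenever $n\ge Lk$. For $n\le Lk$, use (i) and take $\delta$ small enough.
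\end{proof}

Shifting preserves neither $\tau$ nor minimum degrees, so we have to be able to undo it. The next lemma is a quantitative form of the usual argument for the case of equality (cf.\ \cite[Lemma 3]{I}).

\begin{lem}\label{lemunshift}
Let $\ff'=S_{ij}(\ff)$ and let $S$ be an $s$-set. Then $|\aaa(S')\setminus\ff|\le5|\aaa(S)\setminus\ff'|$ for some $s$-set $S'$.
\end{lem}

\begin{proof}
Unless $i\in S$ and $j\notin S$, the shift moves no set from outside $\aaa(S)$ into $\aaa(S)$, and $S'=S$ works. So assume that $i\in S$ and $j\notin S$. Put $R:=S\setminus\{i\}$, $Z:=[n]\setminus(S\cup\{j\})$ and $z:=\binom{|Z|}{k-1}$.

Let $\bb$ consist of the $k$-sets that meet $R$ or contain both $i$ and $j$. This family is invariant under exchanging $i$ and $j$, so $t_1:=|\bb\setminus\ff|=|\bb\setminus\ff'|$. For $v\in\{i,j\}$, the family $\aaa(R\cup\{v\})$ is the disjoint union of $\bb$ and $\{B\cup\{v\}:B\in\binom Z{k-1}\}$.

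Call $B\in\binom Z{k-1}$ \emph{bad} if neither $B\cup\{i\}$ nor $B\cup\{j\}$ is in $\ff$. This is equivalent to $B\cup\{i\}\notin\ff'$. If there are $t_2$ bad sets, then $t:=|\aaa(S)\setminus\ff'|=t_1+t_2$.

Let $\mathcal P:=\{B\in\binom Z{k-1}:B\cup\{i\}\in\ff\}$ and $\pi:=|\mathcal P|/z$. Since $|Z|\ge(s+1)(k-1)$, we can choose pairwise disjoint sets $B_v\in\binom Z{k-1}$, $v\in S\cup\{j\}$, uniformly at random. By \eqref{cov},
$$\Pr[B_i\in\mathcal P,\ B_j\notin\mathcal P]\ge\Big(1-\frac1s\Big)\pi(1-\pi)\ge\frac14\min\{\pi,1-\pi\}.$$
As $\nu(\ff)\le s$, on this event either $B_j$ is bad, or $B_v\cup\{v\}\in\bb\setminus\ff$ for some $v\in R$. So the probability is at most $t/z$, and $z\min\{\pi,1-\pi\}\le4t$.

If $z(1-\pi)\le4t$, then $|\aaa(S)\setminus\ff|\le t_1+4t$. Otherwise $z\pi\le4t$. Every $B$ with $B\cup\{j\}\notin\ff$ is bad or lies in $\mathcal P$, so in this case $|\aaa(R\cup\{j\})\setminus\ff|\le t_1+t_2+4t$.
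\end{proof}

\section{Proof of Theorem~\ref{thmstab}}\label{secstab}
We start with a rough statement for shifted families. The Kruskal--Katona theorem carries \eqref{base} from $n'$ to $n$ one vertex at a time, as in \cite[Lemma 4]{I}. If $\ff$ is large, then one of these steps is almost tight, and Lemma~\ref{lemkk} applies to it.

\begin{prop}\label{propshifted}
For every $s\ge2$ and $\delta>0$ there are $\eps>0$ and $k_0$ with the following property. Let $k\ge k_0$ and $(s+1)k\le n'<n$, and assume \eqref{base}. If $\ff\subset\binom{[n]}k$ is shifted, $\nu(\ff)\le s$ and \eqref{large} holds, then $|\aaa\setminus\ff|\le\delta\sigma$.
\end{prop}

\begin{proof}
We have $|\aaa\setminus\ff|\le|\ff\setminus\aaa|+\eps\sigma$. Taking $\eps\le\delta/2$, it suffices to show that $|\ff\setminus\aaa|\le\delta\sigma/2$. By \eqref{union},
$$|\ff\setminus\aaa|\le\sum_{i=2}^k\binom{i(s+1)-1}i\binom{n-i}{k-i}\le\sigma\sum_{i=2}^k\big(e(s+1)\big)^i\Big(\frac kn\Big)^{i-1}.$$
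This is at most $\delta\sigma/2$ if $n\ge Lk$, for a suitable $L=L(s,\delta)$. So if the proposition fails, there is a sequence of counterexamples with $n\le Lk$, $k\to\infty$ and $\eps\to0$. We show that $|\ff\setminus\aaa|=o(\sigma)$ along a subsequence, which is a contradiction.

For $n'\le m\le n$ put $\dd_m:=\binom{[m]}k\setminus\ff$. These families are right-shifted. Write
$$|\dd_m|=\binom{x_m}k,\qquad|\partial\dd_m|=(1+\gamma_m)\binom{x_m}{k-1},\qquad y_m:=x_m-(m-s).$$
Then $\gamma_m\ge0$, and $y_{n'}\ge0$ by \eqref{base}. All $x_m$ lie in $[n'-s,n]\subset[2k,Lk]$. On this interval,
\begin{equation}\label{deriv}
\frac1L\le\frac d{dx}\ln\binom xk\le1.
\end{equation}
If $m<n$ and $B\in\partial\dd_m$, then $B\cup\{m+1\}\in\dd_{m+1}$. Hence
$$\binom{x_{m+1}}k\ge\binom{x_m}k+(1+\gamma_m)\binom{x_m}{k-1}=\binom{x_m+1}k\Big(1+\frac{\gamma_mk}{x_m+1}\Big).$$
By \eqref{deriv}, this implies
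\begin{equation}\label{increment}
y_{m+1}-y_m\ge\ln(1+\gamma_m/L)\ge0.
\end{equation}
On the other hand, \eqref{deriv}, \eqref{large} and \eqref{compare} give
$$y_n\le L\ln\frac{|\dd_n|}{\binom{n-s}k}\le2^sL\eps\min\Big\{1,\frac{n-n'}k\Big\}.$$
Summing \eqref{increment}, we find $m\in[n',n-1]$ with $\ln(1+\gamma_m/L)\le2^sL\eps/k$. For this $m$ we have $k\gamma_m\to0$. Also $m-x_m\to s$, because $0\le y_m\le y_n\to0$.

Pass to a subsequence along which $k/m\to p\in[\frac1L,\frac1{s+1}]$. Then $a(\dd_m)\to(1-p)^s$, and $u(\dd_m)\to s(1-p)^s$ by \eqref{uformula}. By Lemma~\ref{lemkk}, the family $\dd_m$ contains a $1-o(1)$ proportion of $\binom{[s+1,m]}k$.

The last vertex of a right-shifted family has at least the average degree, so deleting it does not increase the density. Therefore $\dd_n$ contains a $1-o(1)$ proportion of $\binom{[s+1,n]}k$. As $\binom nk\le L\sigma$, this means that $|\ff\setminus\aaa|=o(\sigma)$.
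\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmstab}]
Take $\delta$ from Lemma~\ref{lemlocal}(ii), and then $\eps\le\delta/10$ and $k_0\ge4$ from Proposition~\ref{propshifted}. Let $\ff=\ff_0,\ff_1,\dots,\ff_q$ be obtained by successive shifts, with $\ff_q$ shifted. All these families have size $|\ff|$ and matching number at most $s$.

We claim that for every $l$ there is an $s$-set $S$ with $|\aaa(S)\setminus\ff_l|\le\delta\sigma$. For $l=q$ this is Proposition~\ref{propshifted}. Suppose that it holds for some $l\ge1$. By Lemma~\ref{lemlocal}(ii),
$$\eps\sigma\ge|\aaa|-|\ff_l|=|\aaa(S)\setminus\ff_l|-|\ff_l\setminus\aaa(S)|\ge\tfrac12|\aaa(S)\setminus\ff_l|.$$
Lemma~\ref{lemunshift} now gives $S'$ with $|\aaa(S')\setminus\ff_{l-1}|\le10\eps\sigma\le\delta\sigma$. This proves the claim by downward induction. Applying Lemma~\ref{lemlocal}(ii) to $\ff_0$ completes the proof.
\end{proof}

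\section{Proofs of Theorems~\ref{thmhm} and~\ref{thmdeg}}\label{secappl}
In both proofs $k$ is large in terms of $s$. By Theorem~\ref{emc}, condition \eqref{base} then holds with $n'=n_1$.

\subsection{Families that lie in no cover}
For $n<n_1$, Theorem~\ref{thmhm} follows from Theorem~\ref{emc}. Put $L:=3s+25$. For $n\ge Lk$ condition \eqref{fkrange} holds, and the bound is proved in \cite{FK19}. So assume that $n_1<n\le Lk$ and $|\ff|\ge|\h|$. Put
$$h:=\binom{n-s-k}{k-1}\le\Big(1-\frac1L\Big)^{k-1}\sigma.$$
Then $|\aaa|-|\ff|<h=o(\sigma/k)$, so Theorem~\ref{thmstab} applies with $\eta=\frac12$. In the notation of Section~\ref{kneser}, it gives a set $S$ with $|\mm|\le2h$. The ratio $|\mm|/\sigma$ is exponentially small in $k$, so Lemma~\ref{lemlocal}(i) yields $|\ee|\le h/k^2$. Consequently,
\begin{equation}\label{Mbound}
|\mm|\le h+|\ee|\le(1+k^{-2})h.
\end{equation}

Since $\tau(\ff)>s$, the family $\ee$ is not empty. Take any $G\in\ee$. As $h=\binom{|Y\setminus G|}{k-1}$, we have
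\begin{equation}\label{EX}
1\le\E X_G\le|\mm|/h\le1+k^{-2}.
\end{equation}
Also $1\le X_G\le s$, and hence
$$\Var X_G\le\E(X_G-1)^2\le s\E(X_G-1)\le s/k^2.$$
Apply \eqref{cov} to the $(k-1)$-subsets of $Y\setminus G$. Since $n\ge(s+1)k+1$, the coefficient there is
$$\lambda=\frac{k-1}{n-s-2k+1}\le\frac{k-1}{(s-1)(k-1)+1}.$$
Therefore
$$\Var X_G\ge\big(1-(s-1)\lambda\big)\sum_{i\in S}\Var X_{G,i}\ge\frac1{sk}\sum_{i\in S}\Var X_{G,i},$$
and each $X_{G,i}$ has variance at most $s^2/k$. Some $i=i(G)$ satisfies $\E X_{G,i}\ge1/s$, and for this $i$ we get $1-\E X_{G,i}\le s^3/k$. In other words, $\mm$ contains all but at most $s^3h/k$ of the $h$ members of
$$\bb_G:=\Big\{B\cup\{i(G)\}:B\in\binom{Y\setminus G}{k-1}\Big\}.$$

Suppose that $\ee$ has two distinct members $G$ and $G'$. Then $|G\cup G'|\ge k+1$, so
$$|\bb_G\cap\bb_{G'}|\le\binom{n-s-k-1}{k-1}=\Big(1-\frac{k-1}{n-s-k}\Big)h\le\Big(1-\frac1L\Big)h.$$
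It follows that $|\mm|\ge(1+1/L-2s^3/k)h$, which contradicts \eqref{Mbound} for large $k$. Hence $|\ee|=1$. By \eqref{EX} we have $|\mm|\ge h$, and so $|\ff|\le|\aaa|-h+1=|\h|$. This proves Theorem~\ref{thmhm}.\qed

\subsection{Minimum degrees}
Take $\eps$ from Theorem~\ref{thmstab} with $\eta=\frac14$, and let $C$ be large in terms of $s$. Suppose that
\begin{equation}\label{degass}
\delta_d(\ff)\ge\binom{n-d}{k-d}-\binom{n-d-s}{k-d}.
\end{equation}
We have to show that $\ff=\aaa(S)$ for some $S$. For $j\in\{0,d\}$ put
$$\beta_j:=\binom{n-j-s}{k-j}\Big/\binom{n-j}{k-j}=\prod_{i=0}^{s-1}\frac{n-k-i}{n-j-i}.$$
The density of $\aaa$ is $1-\beta_0$. Averaging \eqref{degass} over all $d$-sets shows that the density of $\ff$ is at least $1-\beta_d$. Since $\beta_d\le1$ and $\beta_0/\beta_d=\prod_{i=0}^{s-1}(1-\frac d{n-i})\ge1-2sd/n$, we obtain
$$|\aaa|-|\ff|\le\frac{2sd}n\binom nk=\frac{2sd}k\,\sigma.$$
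We have $k\ge Cd$, and $n-n_1\ge Cd-s$ by \eqref{n1}. So \eqref{large} holds, and Theorem~\ref{thmstab} gives $S$ with $|\ee|\le|\mm|/4$.

Every $d$-subset of $Y$ has degree in $\aaa(S)$ equal to the right-hand side of \eqref{degass}. Summing the difference of its degrees in $\ff$ and in $\aaa(S)$ over all these subsets gives
$$0\le\binom kd|\ee|-\sum_{A\in\mm}\binom{|A\cap Y|}d\le\binom kd|\ee|-\binom{k-s}d|\mm|.$$
Moreover, $\binom{k-s}d\ge(1-sd/k)\binom kd\ge\frac12\binom kd$. Thus $|\mm|\le2|\ee|\le|\mm|/2$, so both $\mm$ and $\ee$ are empty. This proves Theorem~\ref{thmdeg}.\qed

\section{Concluding remarks}
Theorem~\ref{thmstab} uses only the value of $m(n',k,s)$, and it needs at least one vertex beyond $n'$. This is why $n=n_1$ is left out of Theorem~\ref{thmhm}. For $s\ge2$ and large $k$ we have $n_1>(s+1)k$, so the rest of the proof works there. A positive answer to the following question would therefore remove the exception. The analysis of the transition in \cite{I} and \cite{BM} is the natural place to look for one.

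\begin{prb}
Fix $s\ge2$, let $k\to\infty$ and $n=n_1$. Does every shifted family with $\nu(\ff)\le s$ and $|\ff|>\max\{|\h|,|\aaa_k|\}$ satisfy $|\aaa\setminus\ff|=o(\sigma)$?
\end{prb}

For minimum degrees, the most interesting remaining case is $n=(s+1)k$. The clique is then larger than the cover, so averaging the degrees no longer helps.

\begin{prb}
Fix $s\ge2$, let $k$ be large and $n=(s+1)k$. Does $\delta_1(\ff)>\delta_1(\aaa)$ force a perfect matching?
\end{prb}

\end{document}
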